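# A short proof that generic non-hyperelliptic translation flows are disjoint from their inverses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berk, Frączek and de la Rue proved that, in each non-hyperelliptic component of a stratum, the translation surfaces whose vertical flow is weakly mixing and disjoint from its inverse form a dense $G_\delta$ set. We give a short proof. The $G_\delta$ property follows from compactness of the set of joinings. For density we tilt three edges of a one-cylinder surface. This produces a special flow over the rotation by $\sqrt{10}$, for which the relevant Birkhoff sums can be computed exactly.

## Introduction

We consider strata of translation surfaces of genus $g\ge2$, with zeros of positive order and with the topology given by period coordinates. The vertical flow preserves the normalized area.

Let $T=(T_t)$ be a flow preserving a probability measure $\mu$ on $X$. In this paper a *joining* means a joining of $T$ with its inverse: a probability measure on $X\times X$, with both marginals $\mu$, that is invariant under every $T_t\times T_{-t}$. The flow is *disjoint from its inverse* if $\mu\otimes\mu$ is the only joining.

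**Theorem** (Berk–Frączek–de la Rue [BFR]). *Let $C$ be a non-hyperelliptic connected component of a stratum. The set of surfaces in $C$ whose vertical flow is weakly mixing and disjoint from its inverse is a dense $G_\delta$ subset of $C$.*

**Previous work.** Disjointness from the inverse is generic among all measure-preserving transformations (del Junco [dJ]) and among all flows (Danilenko–Ryzhikov [DR]). Non-isomorphism with the inverse was proved for classes of special flows in [FKL] and [BF]. Almost every translation flow in genus at least two is weakly mixing (Avila–Forni [AF]). In a hyperelliptic component, the involution conjugates every vertical flow to its inverse. The recent disjointness theorem of Berk–Ulcigrai [BU] for smooth surface flows concerns rescalings of different absolute values, so it does not treat the inverse. The only proof of the Theorem that I know is the one in [BFR].

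**What is new.** The contribution is the proof. It replaces each of the three parts of [BFR] and uses no result from that paper.

| Part | In [BFR] | Here |
|---|---|---|
| $G_\delta$ property | A Moser-type theorem for homeomorphisms, local continuous maps into the space of flows, and [DR] | One compactness argument (§1) |
| Disjointness | The limit theorem for threefold joinings from [BF], a criterion based on their ergodic decompositions, and the metric theory of continued fractions | One explicit Birkhoff sum, and mutual singularity of ergodic measures (§2) |
| Density | Rauzy classes and recurrence of Rauzy–Veech induction | Tilting three edges of a cylinder (§§3–4) |

Several ideas are borrowed. Detecting time asymmetry at the pair of times $t,2t$ goes back to Ryzhikov [R] and was developed in [FKL, BF, BFR]. Proving that a joining is a product by finding an extra invariance $T_s\times\mathrm{Id}$ is classical, for instance in Ratner's work on horocycle flows, and is also used in [BFR]. Approximating translation flows by special flows over rotations is due to Frączek [F].

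Besides basic ergodic theory and the Riemann–Hurwitz formula, we use the following standard facts.

* Every translation surface has a triangulation by saddle connections. Small changes of the edge vectors that keep the triangles closed parametrize a neighbourhood of the surface in its stratum.
* Almost every surface in a stratum has an ergodic vertical flow and no vertical saddle connection [M, V].
* A surface lies in a hyperelliptic component exactly when it has a holomorphic involution with quotient the sphere, and has either one zero or two zeros exchanged by the involution. This is the definition in [KZ, §2.1].
* *Mapping theorem* [B, Theorem 2.7]. If $\nu_n\to\nu$ weakly and a Borel map $\Phi$ between metric spaces is continuous at $\nu$-almost every point, then $\Phi_*\nu_n\to\Phi_*\nu$ weakly.

## 1. The set is a $G_\delta$

**Lemma 1.** *A flow that is disjoint from its inverse is weakly mixing.*

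*Proof.* Suppose $F$ is non-constant and $F\circ T_t=e^{i\theta t}F$. Replacing $F$ by $F/(1+|F|)$ makes it bounded. Its mean is zero if $\theta\ne0$, and we subtract the mean if $\theta=0$. Scale so that $|F|\le1$. Then
$$1+\operatorname{Re}\big(F(z)F(z')\big)\qquad\text{and}\qquad 1+\operatorname{Im}\big(F(z)F(z')\big)$$
are densities of joinings with respect to $\mu\otimes\mu$, and they are not both equal to $1$ almost everywhere. ∎

So the set in the Theorem is defined by disjointness alone. The next proposition shows that it is a $G_\delta$.

**Proposition 2.** *In any stratum, the surfaces whose vertical flow is not disjoint from its inverse form a $\sigma$-compact set.*

*Proof.* Triangulate a surface $M$ by saddle connections. Let $M_\beta$ be the surfaces obtained by perturbing the edge vectors, where $\beta$ ranges over a small closed ball $B$ in period coordinates. Countably many such families cover the stratum, so it suffices to prove the statement in $B$.

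Identify $M_\beta$ with $M$ by the map that is affine on each triangle. The vertical flows $T^\beta$ and the normalized areas $\mu_\beta$ now live on one compact metric space, and $\mu_\beta$ depends continuously on $\beta$. Put $T^\beta_tz=z$ when the orbit segment meets a zero.

Fix $\beta$ and $t$. For $\mu_\beta$-almost every $z$, the orbit segment from $z$ to $T_t^\beta z$ begins and ends inside triangles. It crosses finitely many edges, transversally and away from the vertices. After a small change of $\beta$ and $z$ it crosses the same edges. Hence
$$(\beta',w)\mapsto T^{\beta'}_tw\quad\text{is continuous at }(\beta,z)\text{ for $\mu_\beta$-almost every }z.\tag{1}$$

Let $J\subset B\times\operatorname{Prob}(M\times M)$ be the set of pairs $(\beta,\lambda)$ such that $\lambda$ is a joining for $T^\beta$. We claim that $J$ is closed. Let $(\beta_n,\lambda_n)\in J$ converge to $(\beta,\lambda)$. Both marginals of $\lambda$ are $\mu_\beta$. By (1), the map
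$$\Phi(\beta',z,z')=(T^{\beta'}_tz,\;T^{\beta'}_{-t}z')$$
is therefore continuous at $(\delta_\beta\otimes\lambda)$-almost every point. The mapping theorem gives
$$\lambda=\lim\lambda_n=\lim\Phi_*(\delta_{\beta_n}\otimes\lambda_n)=\Phi_*(\delta_\beta\otimes\lambda)=(T^\beta_t\times T^\beta_{-t})_*\lambda .$$
This holds for every $t$, which proves the claim.

Thus $J$ is compact and metrizable. Its open subset $\{\lambda\ne\mu_\beta\otimes\mu_\beta\}$ is $\sigma$-compact, and so is the projection of that subset to $B$. ∎

## 2. An explicit flow disjoint from its inverse

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\alpha=\sqrt{10}$. The *special flow* with roof $f>0$ is the flow $T_t(x,y)=(x,y+t)$ on the quotient of $\mathbb T\times\mathbb R$ by
$$(x,y)\sim(x+\alpha,\;y-f(x)).$$
We identify the quotient with $X=\{(x,y):0\le y<f(x)\}$. We give $X$ the metric inherited from $\mathbb T\times\mathbb R$ and the normalized area $\mu$. The flow is ergodic because $\alpha$ is irrational.

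**Proposition 3.** *Let $c_0,c_1,c_2>0$, with $c_1-c_0$ and $c_2-c_1$ linearly independent over $\mathbb Q$. Let $f=c_i$ on $I_i=[\frac i3,\frac{i+1}3)$. Then the special flow with roof $f$ is disjoint from its inverse.*

The idea is that orbits almost close up after a long time plus a delay $c_0$, $c_1$ or $c_2$. Successive delays change only in the direction $c_0\to c_1\to c_2\to c_0$, and reversing time reverses this direction.

*Proof.* The $c_i$ are distinct. We read their indices modulo $3$.

**Step 1: a Birkhoff sum.** For $n\ge1$ define integers $p,q$ by
$$p+q\sqrt{10}=(3+\sqrt{10})^{2n+1}.$$
We mostly omit $n$ from the notation, and all limits are as $n\to\infty$. We have $10q^2-p^2=1$, so $p$ and $q$ are coprime and $3q\le p<q\alpha$. The binomial formula gives $q\equiv10^n\equiv1\pmod 3$. The number $\eta=q\alpha-p=1/(q\alpha+p)$ satisfies
$$\frac1{7q}<\eta<\frac1{6q}.$$

Let $S(x)=\sum_{k=0}^{q-1}f(x+k\alpha)$. For $i=0,1,2$, its $k$-th term jumps by $c_i-c_{i-1}$ at the point
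$$\frac i3-k\alpha=\frac j{3q}-\frac kq\,\eta,\qquad\text{where } j=iq-3kp .$$
Here $j\equiv i\pmod3$, and $j$ runs once through the residues modulo $3q$ as $(i,k)$ varies. So for each $j$ modulo $3q$, the function $S$ has a jump of size $c_j-c_{j-1}$ at a point $x_j\in(\frac j{3q}-\eta,\frac j{3q}]$, and it has no other jumps.

Since $2\eta<\frac1{3q}$, the points $x_j$ are in cyclic order, and consecutive ones are more than $\eta$ apart. Hence there is a constant $t=t_n$ with
$$S=t+\varphi,\qquad\text{where }\varphi=c_j\text{ on }[x_j,x_{j+1}).$$
An interval of length $\eta$ contains at most one $x_j$. This gives two facts.

* **(A)** The pair $(\varphi(x),\varphi(x+\eta))$ is always of the form $(c_i,c_i)$ or $(c_i,c_{i+1})$.
* **(B)** For each $i$, it equals $(c_i,c_{i+1})$ on a set of measure $q\eta>1/7$.

Put $h(x,y)=(x+\eta,y)$. Since $q\alpha\equiv\eta\pmod 1$, the definition of the flow gives
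$$T_{t+\varphi(x)}\,z=hz\qquad\text{whenever $z=(x,y)$ and $hz$ lie in $X$.}\tag{2}$$

**Step 2: $T_s$ is ergodic for every $s\ne0$.** It suffices to show that the flow is weakly mixing. Let $F\neq0$ satisfy $F\circ T_s=e^{i\theta s}F$ for all $s$. By ergodicity we may assume $|F|=1$.

On the strip $\mathbb T\times[0,\min f)$ we have $F\circ h\to F$ in $L^1$, by continuity of translations. By (2), $e^{i\theta(t+\varphi)}\to1$ in $L^1(\mathbb T)$. By (B), $e^{i\theta(t+c_j)}\to1$ for $j=0,1,2$. So $\theta(c_1-c_0)$ and $\theta(c_2-c_1)$ both lie in $2\pi\mathbb Z$. This forces $\theta=0$, and then $F$ is constant.

**Step 3: a non-product joining forces equal delays.** Almost every ergodic component of a joining is a joining, because $T$ is ergodic. So if the proposition fails, there is an ergodic joining $\lambda\ne\mu\otimes\mu$. Give $X\times X$ the maximum metric. We claim that for every fixed $s\neq0$ and every real sequence $(r_n)$, the maps $V_n=T_{r_n+s}\times T_{-r_n}$ satisfy
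$$\lambda\{w:\operatorname{dist}(V_nw,w)\le2\eta\}\to0.\tag{3}$$

Every $V_n$ sends $\lambda$ to the same ergodic joining $\lambda'=(T_s\times\mathrm{Id})_*\lambda$. Suppose $\lambda'=\lambda$. Then for each measurable $E$ the measure $\lambda(\,\cdot\times E)\le\mu$ is $T_s$-invariant. By Step 2 it equals $\mu(E)\mu$, so $\lambda$ is the product measure, a contradiction.

Thus $\lambda$ and $\lambda'$ are distinct ergodic measures, and hence mutually singular. Given $\delta>0$, choose disjoint compact sets $K,K'$ with $\lambda(K)>1-\delta$ and $\lambda'(K')>1-\delta$. Once $2\eta<\operatorname{dist}(K,K')$, the set in (3) misses $K\cap V_n^{-1}K'$. It then has measure less than $2\delta$. This proves (3).

**Step 4: the delays cannot be equal.** For $z=(x,y)$ and $z'=(x',y')$ put
$$(a,b)=\big(\varphi(x),\varphi(x+\eta)\big),\qquad(a',b')=\big(\varphi(x'-\eta),\varphi(x'-2\eta)\big).$$
With $\lambda$-probability tending to $1$, both $x$ and $x'$ are more than $2\eta$ away from the discontinuities of $f$. In that case (2) gives
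$$\begin{aligned}(T_{t+a}\times T_{-(t+a')})(z,z')&=(hz,\;h^{-1}z'),\\ (T_{2t+a+b}\times T_{-(2t+a'+b')})(z,z')&=(h^2z,\;h^{-2}z').\end{aligned}$$
Both right-hand sides are within $2\eta$ of $(z,z')$. The numbers $a,b,a',b'$ lie in the fixed finite set $\{c_0,c_1,c_2\}$. Applying (3) to each choice of their values gives
$$\lambda(a\ne a')\to0\qquad\text{and}\qquad\lambda(a+b\ne a'+b')\to0 .$$
So $(a,b)=(a',b')$ with probability tending to $1$.

By (B), however, $(a,b)=(c_0,c_1)$ with probability at least $\min f/(7\max f)$. By (A) at the point $x'-2\eta$, the pair $(a',b')$ never equals $(c_0,c_1)$. This is a contradiction. ∎

## 3. One-cylinder surfaces

A *one-cylinder surface* is built from a cylinder $[0,W]\times\mathbb R/L\mathbb Z$ as follows. Each of the two boundary circles is cut into $m$ segments, labelled by the same $m$ labels. The two segments labelled $a$ have the same length $\ell_a$ and are glued by translation. The endpoints of the segments are the zeros.

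The next lemma is due to Kontsevich and Zorich [KZ]; see the introduction of [Z] for its history. We include a proof for completeness.

**Lemma 4.** *One-cylinder surfaces are dense in every stratum.*

*Proof.* It suffices to approximate a surface $M$ with ergodic vertical flow and no vertical saddle connection. Triangulate $M$ by saddle connections, and let $w_e>0$ be the horizontal width of the edge $e$. In each triangle, the width of the widest edge is the sum of the other two widths. Every vertical chord joins the widest edge to one of the others.

Follow a typical orbit from a point $z$ of an edge, up to a large time $t$ at which it returns to that edge closer to $z$ than ever before. Slide its endpoint along the edge to $z$. No earlier crossing lies in between, so we obtain a simple closed curve $\gamma$.

Let $n_e$ be the number of times $\gamma$ crosses $e$, and put $\delta=\operatorname{Area}(M)/t$. The $n_e$ satisfy the same additive relations as the $w_e$, and $\delta n_e\to w_e$ as $t\to\infty$ by the ergodic theorem. Replace the horizontal component $\pm w_e$ of each edge by $\pm\delta n_e$, keeping its vertical component. This gives a surface $M'$ close to $M$.

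In $M'$, divide each edge $e$ into $n_e$ equal pieces. Vertical chords cut each triangle into strips of width $\delta$ joining these pieces. The strips join the pieces exactly as the arcs of $\gamma$ join its crossing points. Indeed, there is only one non-crossing matching of the points on the widest edge with the points on the other two. Since $\gamma$ is connected, the strips form a single vertical cylinder filling $M'$. Each vertical saddle connection appears once on each of its boundary circles. ∎

Reading the two boundary circles upwards gives two cyclic orders on the labels. For $a\ne b$, let $\mathcal L(a,b)$ be the set of labels met strictly between $a$ and $b$ when going up the left circle from $a$. Define $\mathcal R(a,b)$ in the same way on the right circle. Then
$$\mathcal L(a,b)\text{ and }\mathcal R(a,b)\text{ are never both empty,}\tag{4}$$
since otherwise the common endpoint of $a$ and $b$ would have cone angle $2\pi$.

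**Lemma 5.** *A one-cylinder surface in a non-hyperelliptic component has three labels $a_0,a_1,a_2$ that occur in this cyclic order on both circles and satisfy*
$$\mathcal L(a_i,a_{i+1})\ne\mathcal R(a_i,a_{i+1})\qquad\text{for all }i\in\mathbb Z/3\mathbb Z.$$

*Proof.* Suppose first that $\mathcal L(a,b)=\mathcal R(a,b)$ for some $a\ne b$. Then also $\mathcal L(b,a)=\mathcal R(b,a)$, and all these sets are non-empty by (4). Let $a_1=a$, and let $a_0$ and $a_2$ be its predecessor and successor on the left circle. Since $a_0\in\mathcal R(b,a)$ and $a_2\in\mathcal R(a,b)$, the three labels occur in the same cyclic order on the right. For $i=0,1$ the set $\mathcal L(a_i,a_{i+1})$ is empty, so $\mathcal R(a_i,a_{i+1})$ is not. Consequently $\mathcal R(a_2,a_0)$ has fewer elements than $\mathcal L(a_2,a_0)$, and this triple works.

If there is no such pair $a,b$, then any triple with the same cyclic order on both circles works. It remains to exclude the case where the two cyclic orders are opposite.

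In that case a half-turn $(x,y)\mapsto(W-x,\ \mathrm{const}-y)$ exchanges the two copies of every segment. It induces a holomorphic involution of the surface, which permutes the zeros. This involution fixes two interior points of the cylinder and the $m$ midpoints of the segments.

Let $k\ge1$ be the number of zeros. The total cone angle at the zeros is $2\pi m=2\pi(2g-2+k)$. So we have found $2g+k$ fixed points that are not zeros. By Riemann–Hurwitz there are $2g+2-4g'$ fixed points in all, where $g'$ is the genus of the quotient. Hence $g'=0$ and $k\le2$, and if $k=2$ the two zeros are exchanged. The component is then hyperelliptic, contrary to assumption. ∎

For the labels given by Lemma 5, put
$$d_i=\sum_{a\in\mathcal L(a_i,a_{i+1})}\ell_a\;-\sum_{a\in\mathcal R(a_i,a_{i+1})}\ell_a .$$

**Lemma 6.** *If the lengths $\ell_a$ are linearly independent over $\mathbb Q$, then so are $d_0$ and $d_1$.*

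*Proof.* Suppose $r_0d_0+r_1d_1+r_2d_2=0$ with rational $r_i$ and $r_2=0$. A label $a\notin\{a_0,a_1,a_2\}$ lies in exactly one set $\mathcal L(a_i,a_{i+1})$ and exactly one set $\mathcal R(a_j,a_{j+1})$. The coefficient of $\ell_a$ in the relation is $r_i-r_j$, so $r_i=r_j$. By Lemma 5, each $r_i$ therefore equals some $r_j$ with $j\ne i$. As there are only three indices, $r_0=r_1=r_2=0$. ∎

## 4. Proof of the Theorem

By Lemma 1 and Proposition 2, it remains to show that surfaces whose vertical flow is disjoint from its inverse are dense in $C$. By Lemma 4 it suffices to approximate a one-cylinder surface $M\in C$. After a small change of the lengths $\ell_a$, we may assume that they are linearly independent over $\mathbb Q$. Take $a_0,a_1,a_2$ from Lemma 5.

**Tilting three edges.** Unroll the cylinder to a vertical strip in the plane. Its two sides are periodic chains of the vectors $(0,\ell_a)$. Choose coordinates in which a copy of $a_0$ starts at $(0,0)$ on the right side, and a copy of $a_0$ starts at $(-W,\tau)$ on the left side. Keeping these two points fixed, make in both chains the replacement
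$$(0,\ell_{a_i})\ \longmapsto\ (\varepsilon/3,\ \ell_{a_i}),\qquad i=0,1,2,$$
where $\varepsilon=W/(\alpha+N)$ and $N$ is a large integer.

The new chains bound a strip with period $(\varepsilon,L)$. Dividing by this period and gluing equally labelled sides gives a surface $M_N$. Cutting along the segment from $(0,0)$ to $(-W,\tau)$ presents $M$ as a parallelogram with subdivided sides. The same cut presents $M_N$ as a small perturbation of that polygon, with the same gluings. Thus $M_N\in C$ for large $N$, and $M_N\to M$.

**Identifying the flow.** Apply the linear map
$$(x,y)\mapsto(x/\varepsilon,\ y-Lx/\varepsilon).$$
It fixes vertical vectors and multiplies area by a constant, so the vertical flow is unchanged up to isomorphism. The period becomes $(1,0)$, and the strip modulo its period becomes an annulus in $\mathbb T\times\mathbb R$. The right chain is its lower boundary and the left chain is its upper boundary.

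The only non-vertical sides are those labelled $a_0,a_1,a_2$. Each has width $1/3$, and the lower copy of $a_i$ lies over $I_i$. The upper copy of $a_0$ starts at $(-\alpha-N,\ \tau+L(\alpha+N))$. The three labels have the same cyclic order in both chains. So in $\mathbb T\times\mathbb R$ the upper copy of $a_i$ is the lower copy translated by $(-\alpha,c_i)$, where
$$c_0=\tau+L(\alpha+N),\qquad c_1=c_0+d_0,\qquad c_2=c_1+d_1 .$$
For large $N$ these numbers are positive. By Lemma 6, the function $f$ equal to $c_i$ on $I_i$ then satisfies the hypotheses of Proposition 3.

Let $u:\mathbb T\to\mathbb R$ be the function whose graph consists of the three lower non-vertical sides, and put $v=u+f$. Apart from finitely many vertical lines, the annulus is
$$\{(x,y):u(x)\le y\le v(x+\alpha)\}.$$
Its top point over $x$ is glued to its bottom point over $x+\alpha$. Up to a null set, the vertical flow is therefore the special flow with roof
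$$r(x)=v(x+\alpha)-u(x)=f(x)+v(x+\alpha)-v(x).$$
The map $(x,y)\mapsto(x,y+v(x))$ of $\mathbb T\times\mathbb R$ preserves area and commutes with vertical translations. It carries the identification defined by $r$ to the one defined by $f$.

So the vertical flow of $M_N$ is isomorphic to the special flow with roof $f$. By Proposition 3 it is disjoint from its inverse. Since $M_N\to M$, the Theorem follows. ∎
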